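# Stationary Vlasov–Poisson–Boltzmann system in a general bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the hard-sphere Vlasov–Poisson–Boltzmann system near equilibrium in a bounded, possibly non-convex domain, with inflow or non-isothermal diffuse reflection. Nonnegative stationary solutions exist for all small bounded boundary data and all small external potentials, including zero. For Lipschitz data, any two small bounded solutions agree up to an exponentially small error. Exact uniqueness and exponential stability hold in every domain under a weak gravity or a uniformly concave potential. They also hold in convex domains when the total field points outward, which can happen with no external field. This extends the theorem of Chen and Jin, which requires strict convexity, an outward external field and inflow data.

## 1. Introduction

A dilute gas of colliding charged particles is described by the Vlasov–Poisson–Boltzmann (VPB) system. In a domain $\Omega\subset\mathbb R^3$, with external potential $\phi_E$ and background density $e^{-\phi_E}$, it reads

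$$
\begin{cases}\partial_tF+v\cdot\nabla_xF-\nabla_x(\phi_F+\phi_E)\cdot\nabla_vF=Q(F,F),\\ -\Delta\phi_F=\int F\,dv-e^{-\phi_E}\ \text{ in }\Omega,\qquad \phi_F|_{\partial\Omega}=0.\end{cases}\tag{1.1}
$$

For hard spheres,

$$Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')G(v')-F(u)G(v)]\,d\omega\,du,$$

where $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. The equilibrium is $e^{-\phi_E}\mu$, with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

When there is no self-consistent field, the inflow and diffuse problems need no convexity. Guo's $L^2$–$L^\infty$ method [12] gives global solutions, and Esposito, Guo, Kim and Marra [9, 10] obtained stable stationary states for non-isothermal walls. Medina [17] recently treated Maxwell boundary conditions. Regularity, however, depends on the geometry. Weighted $C^1$ bounds hold in convex domains [13, 4], while in non-convex domains discontinuities enter the interior [15, 14].

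For the VPB system, uniqueness has been derived from bounds on $\nabla_vF$, and therefore in convex domains. See Cao, Kim and Lee [2] and Cao [1] for the dynamical problem.

The work closest to ours is that of Chen and Jin [3]. They construct a stable stationary solution of (1.1) in a strictly convex domain, for small Lipschitz inflow data and a small potential with $-\partial_n\phi_E>C_E>0$. Their uniqueness statement concerns solutions whose velocity gradient is small in $L^\infty$. They leave diffuse reflection for future work.

We prove the following, for both inflow and diffuse reflection.

1. Existence holds with no convexity, no sign condition and no derivative of the data.
2. Uniqueness and exponential stability hold among small solutions that are merely bounded. The conditions cover the setting of [3], arbitrary non-convex domains with suitable fields, and some problems without external field.
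3. In all remaining cases with Lipschitz data, uniqueness and stability hold up to an exponentially small error.

### 1.1. Basic setting

The domain $\Omega$ is bounded and connected, with $C^3$ boundary and outward normal $n$. Let $\gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^3:\pm n\cdot v>0\}$.

We fix a $C^2$ truncation $d$ of the signed distance to $\partial\Omega$. Thus $\Omega=\{d>0\}$, $|d|\le1$, $|\nabla d|\le1$, the Hessian $\nabla^2d$ is bounded, and $d$ equals the signed distance on a compact layer $\{|d|\le d_0\}$. We also fix $0<\theta<1/4$ and put $w=e^{\theta|v|^2}$.

After an extension we may assume that $\phi_E$ is defined on $\mathbb R^3$. Set

$$\|\phi_E\|=\|\phi_E\|_{L^\infty(\Omega)}+\|\nabla\phi_E\|_{W^{1,\infty}(\mathbb R^3)}.$$

Let $\hat\Omega$ be the open $1$-neighborhood of the convex hull of $\Omega$. Let $\Lambda_E$ be the least real number such that $\nabla^2\phi_E\le\Lambda_E\,\mathrm{Id}$ a.e. in $\hat\Omega$.

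The boundary datum $f_b$ is given on $\partial\Omega\times\mathbb R^3$, with $\mu+\sqrt\mu f_b\ge0$ on $\gamma_-$. An index $\iota$ selects the boundary condition:

$$
F|_{\gamma_-}=\begin{cases}e^{-\phi_E}(\mu+\sqrt\mu f_b),&\iota=0\ \text{(inflow)},\\ \sqrt{2\pi}\,(\mu+\sqrt\mu f_b)\int_{n\cdot u>0}F\,(n\cdot u)\,du,&\iota=1\ \text{(diffuse)}.\end{cases}\tag{1.2}
$$

If $\iota=1$, we assume $\int_{n\cdot v<0}f_b\sqrt\mu\,(n\cdot v)\,dv=0$ and prescribe the mass $\iint F=\int_\Omega e^{-\phi_E}+M_0$. This includes every wall Maxwellian with temperature $T_w(x)$ close to $1$. If $\iota=0$, we set $M_0=0$.

### 1.2. Stationary problem and well-posedness

Write $F=e^{-\phi_E}\mu+\sqrt\mu\,h$ and $\phi_h=\phi_F$. Define

$$\rho_h=\int h\sqrt\mu\,dv,\qquad M(h)=\int_\Omega\rho_h\,dx,\qquad Jh=\sqrt{2\pi}\int_{n\cdot v>0}h\sqrt\mu\,(n\cdot v)\,dv,$$

$$\Gamma_+(f,g)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}f(u')g(v')\,d\omega\,du,\qquad \nu[h]=2\pi\int|v-u|\sqrt{\mu(u)}\,h(u)\,du.$$

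Let $\nu=\nu[\sqrt\mu]$, let $\mathcal L=\nu-K$ be the linearized collision operator, and put $D_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. The problem becomes

$$D_{E[h]}h+a[h]h=G[h],\qquad h|_{\gamma_-}=B[h],\tag{1.3}$$

where

$$
\begin{aligned}
E[h]&=-\nabla(\phi_E+\phi_h),& a[h]&=e^{-\phi_E}\nu+\nu[h]-\tfrac12E[h]\cdot v,\\
G[h]&=e^{-\phi_E}(\mathcal Kh+M_0\sqrt\mu)+\Gamma_+(h,h),& B[h]&=e^{-\phi_E}f_b+\iota(\sqrt\mu+f_b)Jh,\\
\mathcal Kh&=Kh-\iota M(h)\sqrt\mu-v\cdot\nabla\phi_h\sqrt\mu.
\end{aligned}
$$

For $\iota=1$ we have inserted in $G$ a multiple of $M_0-M(h)$. Integrating (1.3) against $\sqrt\mu$ then gives $\frac d{dt}M(h)=(M_0-M(h))\int_\Omega e^{-\phi_E}$. Hence (1.3) is equivalent to the original problem with its mass constraint, both for stationary solutions and for initial data of the prescribed mass.

**Definition 1.** A *solution* is a function $h$, together with a trace on $\gamma_+$, such that $wh$ is bounded and (1.3) holds weakly against smooth compactly supported test functions that need not vanish on the boundary. A solution is *small* if $\|wh\|_\infty\le\delta_1$, with $\delta_1$ as in Theorem 1.

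**Theorem 1.** *There are constants $0<\delta_0\ll\delta_1\ll1$ and $C$, depending only on $\Omega$ and $\theta$, with the following property. If*

$$\|\phi_E\|\le\delta_0,\qquad\varepsilon_0:=\|wf_b\|_\infty+|M_0|\le\delta_0,$$

*then (1.3) has a stationary solution with $\|wh\|_\infty\le C\varepsilon_0\le\delta_1$. Every small stationary solution satisfies $F\ge0$.*

Differences of solutions are measured in a norm that tolerates jumps. For a function $g(v)$ put

$$|g|_{\mathbf k}=\sup_{u\in\mathbb R^3}\int\frac{e^{-\theta|v-u|^2/4}}{|v-u|}\,|g(v)|\,dv.$$

Let $[\![h]\!]$ be the least constant such that, for $x\in\Omega$ and $|x-\tilde x|+|\zeta|\le d(x)/2$,

$$|h(\tilde x,\cdot+\zeta)-h(x,\cdot)|_{\mathbf k}\le[\![h]\!]\,\frac{|x-\tilde x|+|\zeta|}{\sqrt{d(x)}}.$$

Finally let $\|f_b\|_{\rm Lip}=\|wf_b\|_\infty+\|w\nabla_{x,v}f_b\|_\infty$, where $\nabla_x$ is tangential.

**Theorem 2.** *Assume in addition that $\varepsilon:=\|f_b\|_{\rm Lip}+|M_0|\le\delta_0$. There are constants $c,C,C_*>0$, depending only on $\Omega$ and $\theta$, such that the following holds with*

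$$\delta:=\max\{0,\ \Lambda_E+C_*\varepsilon\}.$$

*Any two small stationary solutions satisfy*

$$\operatorname*{ess\,sup}_x|h_1-h_2|_{\mathbf k}\le C\varepsilon\,e^{-c/\sqrt\delta}.\tag{1.4}$$

*Next, let $h$ be a small stationary solution and put $\Phi=\phi_E+\phi_h$. Suppose that one of the following holds:*

- **(A)** *$\delta=0$;*
- **(B)** *$e\cdot\nabla\Phi\ge9\delta\operatorname{diam}\Omega$ in $\Omega$, for some unit vector $e$;*
- **(C)** *$\Omega$ is convex and $-\partial_n\Phi\ge\delta^2$ on $\partial\Omega$.*

*Then $h$ is the only small stationary solution, and $[\![h]\!]+\|\phi_h\|_{C^{2,1/2}}\le C\varepsilon$.*

These conditions can be verified from the data.

**Corollary 3.** *Under the smallness assumptions of Theorem 2, one of (A)–(C) holds in each case below, where $C$ is a large constant.*

- *(a) $\Omega$ is arbitrary and $\nabla^2\phi_E\le-C\varepsilon\,\mathrm{Id}$ in $\hat\Omega$.*
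- *(b) $\Omega$ is arbitrary and $\phi_E=\mathsf g\,x_3$ with $\mathsf g\ge C\varepsilon$.*
- *(c) $\Omega$ is convex and $-\partial_n\phi_E\ge C(\varepsilon+\|\phi_E\|^2)$.*
- *(d) $\Omega$ is convex and $\phi_E=0$. Moreover, either $\iota=1$ and $M_0\ge C\|f_b\|_{\rm Lip}$, or $\iota=0$ and $\alpha\ge C\|f_b-\alpha\sqrt\mu\|_{\rm Lip}$ for some constant $\alpha$.*

**Remark 1.** The hypotheses of [3, Theorem 1] imply (c) with $\iota=0$. The solution constructed there is therefore the only small bounded one. We do not claim its pointwise derivative bounds in general domains, where jumps are expected [15]. The weight $d^{-1/2}$ agrees with the boundary singularity found by Takata and Taguchi [19].

**Remark 2.** We do not prove exact uniqueness outside (A)–(C). For $\phi_E=0$ in an arbitrary domain, (1.4) determines the solution up to $C\varepsilon e^{-c/\sqrt\varepsilon}$, which is smaller than every power of $\varepsilon$.

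### 1.3. Dynamical problem and stability analysis

**Theorem 4.** *Under the assumptions of Theorem 1, let $\|wf_0\|_\infty\le\delta_0$ and $e^{-\phi_E}\mu+\sqrt\mu f_0\ge0$. If $\iota=1$, let $M(f_0)=M_0$. Then (1.3) has a global small solution $f$ with initial datum $f_0$, and $F\ge0$.*

*Suppose also that $\varepsilon\le\delta_0$, and let $h$ be a small stationary solution. There is $\kappa>0$ such that every small solution $f$ with datum $f_0$ satisfies, for a.e. $t>0$,*

$$\operatorname*{ess\,sup}_x|f(t)-h|_{\mathbf k}\le\begin{cases}Ce^{-\kappa t}\|f_0-h\|_\infty&\text{under (A), (B) or (C)},\\ Ce^{-\kappa t}+C\varepsilon e^{-c/\sqrt\delta}&\text{in general.}\end{cases}\tag{1.5}$$

*If (C) holds and $c_1:=\min(-\partial_n\Phi)>0$, then also*

$$\|f(t)-h\|_\infty\le C_{c_1}e^{-\kappa t/2}\|f_0-h\|_\infty^{1/2}.\tag{1.6}$$

**Remark 3.** In contrast with [3, Theorem 2], the datum $f_0$ needs neither derivatives nor a compatibility condition. We do not claim uniqueness for the initial value problem with such data. The estimates apply to all its small solutions.

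### 1.4. Main difficulties and proof strategy

- **A rough field.** A bounded density produces a field that is only log-Lipschitz, so the change of variables in [12] is not directly available. We recover it for most velocities with a maximal function, following an idea of Crippa and De Lellis [5].

- **Discontinuous exit times.** We estimate the measure of the set of velocities for which two nearby characteristics exit at different times. The minimal distance to the wall is monotone along suitable curves in velocity space, and this needs no convexity. A similar device is classical for extrema of random processes [6].

- **Closing the regularity estimate.** As in [4, 3], we trade a displacement in $x$ for one in $v$. We use velocity translations that are piecewise constant in the flight time, so third derivatives of the potential never appear.

- **Uniqueness.** As in Loeper's argument for Vlasov–Poisson [16], we compare characteristics and do not differentiate the solution. Characteristics may focus after the time $\delta^{-1/2}$. Conditions (A)–(C) make this harmless. In general we discard such long flights, which causes the error in (1.4).

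### 1.5. Outline of the paper

Section 2 contains preliminary facts. Sections 3 and 4 prove the linear $L^\infty$ and regularity estimates. Section 5 constructs stationary solutions, Section 6 proves uniqueness, and Section 7 treats the dynamical problem.

### 1.6. Notation

Implicit constants depend only on $\Omega$ and $\theta$ unless indicated. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\varpi=w^{-1/2}$. For $\vartheta\in\{0,\theta\}$ let $w_\vartheta=e^{\vartheta|v|^2}$. For an interior source $G$ and a boundary source $B$, put

$$N_\vartheta(G,B)=\|w_\vartheta G/\nu\|_\infty+\|w_\vartheta B\|_\infty.$$

Suprema of functions defined only a.e. are essential suprema.

## 2. Preliminary

### 2.1. Estimates for the field and the characteristic

By standard elliptic theory, $\|\rho_h\|_\infty$ controls the $W^{1,4}$ and log-Lipschitz norms of $\nabla\phi_h$. Moreover $\|\phi_h\|_{C^{2,1/2}}\lesssim\|\rho_h\|_{C^{1/2}}$. We extend $\nabla\phi_h$ to $\mathbb R^3$ by a fixed reflection and cutoff. This extension is bounded in the $L^\infty$, $W^{1,4}$, Lipschitz and log-Lipschitz norms.

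**Lemma 1.** *If $|\nabla\psi|\le d^{-1/2}$ in $\Omega$ and $r=|x-\tilde x|$, then*

$$|\psi(x)-\psi(\tilde x)|\lesssim\min\{r^{1/2},\ r\,d(x)^{-1/2}\}.$$

*Proof.* If $r\le d(x)/2$, integrate along the segment. Otherwise it suffices to prove the first bound. For small $r$, move both points a distance $3r$ along the inner normal and join them by a segment. For $r\gtrsim1$, use connectedness. ∎

A field $E(t,x)$ on $\mathbb R\times\mathbb R^3$ is *admissible* if it is log-Lipschitz in $x$, uniformly in $t$, and

$$\|E\|_*=\|E\|_\infty+\sup_t\|\nabla_xE(t)\|_{L^4(\Omega)}$$

is below a small fixed constant. The field of a small solution is admissible. The backward characteristic from $(t,x,v)$, with $x\in\bar\Omega$, is defined by

$$\dot X=-V,\qquad\dot V=-E(t-s,X),\qquad(X,V)(0)=(x,v).$$

We write $\varphi(s)=d(X(s))$ and $t_{\mathbf b}=\inf\{s>0:\varphi(s)\le0\}$.

By Osgood's theorem, characteristics are unique and depend continuously on $E$. The flow preserves Lebesgue measure. Almost no characteristic is tangent to $\partial\Omega$. Indeed, a tangent one of bounded speed spends a time $\eta$ in $\{|d|\le C\eta^2,\ |v\cdot\nabla d|\le C\eta\}$, and for bounded speeds this set has measure $O(\eta^3)$.

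Let $\nu/2\le a\le2\nu$. The usual integration along characteristics shows that

$$H=e^{-A(t_{\mathbf b})}B|_{s=t_{\mathbf b}}+\int_0^{t_{\mathbf b}}e^{-A(s)}G\,ds,\qquad A(s)=\int_0^sa,\tag{2.1}$$

solves $D_EH+aH=G$, $H|_{\gamma_-}=B$ weakly. The same formula gives the trace on $\gamma_+$. Here $a,G,B$ are evaluated at $(t-s,X(s),V(s))$, and the first term is zero if $t_{\mathbf b}=\infty$.

For fields with this Sobolev regularity, bounded weak solutions have traces and are renormalized up to the boundary [8, 18]. Hence (2.1) is the only bounded weak solution, and its trace obeys the same weighted bounds as $H$. The same facts hold for the initial value problem.

Put $\nu_0=\frac18\min\nu$. Since $|\frac d{ds}|V|^2|\le2|E||V|$, we have for $0\le\vartheta\le1/4$

$$e^{-A(s)}e^{-\vartheta|V(s)|^2}\le e^{-\vartheta|v|^2}e^{-\frac14\int_0^s\nu(V)}\le e^{-\vartheta|v|^2}e^{-2\nu_0s}.\tag{2.2}$$

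In particular $\|w_\vartheta H\|_\infty\lesssim N_\vartheta(G,B)$.

**Lemma 2.** *Let $E$ be admissible and let $\mathcal O\subset\mathbb R\times\Omega$ be a Borel set. For all $t$ and all $x\in\bar\Omega$,*

$$\big|\{(s,v)\in(0,S)\times B_R:\ s<t_{\mathbf b},\ (t-s,X(s))\in\mathcal O\}\big|\le C_{R,S}\big(\|E\|_*+|\mathcal O|^{1/4}\big).$$

*Proof.* Replace $E$ by the compactly supported extension of $E|_\Omega$, and drop the condition $s<t_{\mathbf b}$. By outer regularity we may take $\mathcal O$ open. By mollification and Fatou's lemma we may then take $E$ smooth in $x$.

Let $g$ be a suitable multiple of the maximal function of $|\nabla_xE|$. Then $\|g(t)\|_{L^4}\lesssim\|E\|_*$ and

$$|E(t,x)-E(t,y)|\le|x-y|\,(g(t,x)+g(t,y)).$$

Put $\mathcal G_s=\{v\in B_R:\int_0^sg(t-\sigma,X(\sigma))\,d\sigma\le1/(8S)\}$. For $v,v_*\in\mathcal G_s$ let $W(\sigma)=(X(\sigma;v)-X(\sigma;v_*))/\sigma$. Integrating $\ddot X=E$ twice gives

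$$|W(\sigma)+v-v_*|\le\tfrac14\sup_{(0,s]}|W|\qquad(0<\sigma\le s).$$

Thus $\sup|W|\le\frac43|v-v_*|$ and $|W(s)|\ge\frac23|v-v_*|$.

It follows that $v\mapsto X(s)$ pushes Lebesgue measure on $\mathcal G_s$ to a measure with density at most $Cs^{-3}$. By Hölder's inequality,

$$\frac{|B_R\setminus\mathcal G_S|}{8S}\le\int_0^S\!\!\int_{\mathcal G_s}g(t-s,X(s))\,dv\,ds\le C_R\|E\|_*\int_0^Ss^{-3/4}ds.$$

For any $s_0>0$, the velocities in $\mathcal G_S$ contribute at most $C_Rs_0+Cs_0^{-3}|\mathcal O|$. Take $s_0=|\mathcal O|^{1/4}$. ∎

We also use the averaging lemma of [7]. Suppose that $f_n$ is bounded in $L^\infty$ and $(\partial_t+v\cdot\nabla_x)f_n=g_n+\nabla_v\cdot g_n'$, with $g_n,g_n'$ bounded in $L^2_{\rm loc}$. Then $\int f_n\psi\,dv$ is relatively compact in $L^2_{\rm loc}$ for $\psi\in C_c^\infty$, and hence for all $\psi\in L^1(\mathbb R^3)$.

### 2.2. Properties of the collision operators

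The following facts are classical [11, 12]. We have $\nu\simeq\langle v\rangle$, $|\nabla\nu|\lesssim1$ and

$$w|\Gamma_+(f,g)|\lesssim\nu\,\|wf\|_\infty\|wg\|_\infty.$$

Also $\langle\mathcal Lf,f\rangle\gtrsim\|(\mathbf I-\mathbf P)f\|_2^2$, where $\mathbf P$ projects onto $\ker\mathcal L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$.

The operator $K$ has kernel $\mathbf k=\mathbf k_2-\mathbf k_1$. Up to positive constants,

$$\mathbf k_1=|v-u|e^{-\frac{|v|^2+|u|^2}4},\qquad\mathbf k_2=\frac1{|v-u|}e^{-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}},$$

and $\mathbf k_2$ is the kernel of $2\Gamma_+(\sqrt\mu,\cdot)$. For $j\ge0$,

$$\int\mathbf k_i(v,u)\frac{\langle v\rangle^jw_\vartheta(v)}{\langle u\rangle^jw_\vartheta(u)}\,du\le\frac{C_j}{\langle v\rangle}.\tag{2.3}$$

The map $v\mapsto\mathbf k_i(v,\cdot)w_\vartheta(v)/w_\vartheta\in L^1$ is continuous, and by (2.3) it vanishes at infinity. Therefore

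$$\{\mathbf k_i(v,\cdot)\,w_\vartheta(v)/w_\vartheta:\ v\in\mathbb R^3\}\ \text{ is relatively compact in }L^1(\mathbb R^3).\tag{2.4}$$

Direct differentiation gives $|\nabla_{u,v}\mathbf k|\lesssim\langle v\rangle|v-u|^{-2}e^{-c|v-u|^2}$. Hence

$$\sup_u\int|\nabla_{u,v}\mathbf k(u,v)|\,\varpi(v)\,dv\lesssim1.\tag{2.5}$$

**Lemma 3.** *The form $\Gamma_+$ is symmetric, and*

$$|Kg|+|\rho_g|+\langle v\rangle^{-1}|\nu[g]|\lesssim|g|_{\mathbf k},\qquad|\Gamma_+(f,g)|\lesssim\|wf\|_\infty|g|_{\mathbf k}.$$

*If $\|wh\|_\infty+[\![h]\!]\le\alpha$, then*

$$|\nabla_{x,v}\Gamma_+(h,h)|\lesssim\alpha^2d^{-1/2},\qquad|\nabla_{x,v}\nu[h]|\lesssim\alpha\langle v\rangle d^{-1/2},\qquad\|\phi_h\|_{C^{2,1/2}}\lesssim\alpha.$$

*Proof.* For hard spheres, the direction of $v'-u'$ is uniformly distributed. This gives the symmetry, whatever function stands in place of $\sqrt{\mu(u)}$. The linear bounds follow directly from the kernels.

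The Carleman representation is

$$\Gamma_+(f,g)(v)=2\int\frac{g(v+z)}{|z|}\int_{z^\perp}\sqrt{\mu(v+y+z)}\,f(v+y)\,dy\,dz.$$

Since $\varpi(v+y+z)\varpi(v+y)=e^{-\theta|z|^2/4}e^{-\theta|v+y+z/2|^2}$, the bilinear bound follows. It uses only $|f|+\sqrt\mu\lesssim\varpi$.

Translating $v$ by $\zeta$ translates all three factors. We telescope the difference and use the symmetry to place each difference of $h$ in the slot of $g$. This bounds the difference quotients of $\Gamma_+(h,h)$. The last two estimates follow from the linear bounds and Lemma 1. ∎

## 3. A priori $L^\infty$ estimate

Let $\lambda=(\lambda_1,\lambda_2)$ range over the path $\Pi=([0,1]\times\{0\})\cup(\{1\}\times[0,1])$. Put

$$\mathcal K_\lambda f=\lambda_1\big(Kf-\iota M(f)\sqrt\mu\big)-\lambda_2\,v\cdot\nabla\phi_f\sqrt\mu.$$

For a given admissible field $E$, consider

$$D_Ef+\nu f=\mathcal K_\lambda f+S,\qquad f|_{\gamma_-}=\iota\lambda_1\sqrt\mu\,Jf+S_b.\tag{3.1}$$

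**Proposition 5.** *Let $\|E\|_*$ be sufficiently small, $\lambda\in\Pi$ and $\vartheta\in\{0,\theta\}$. Let $f$ solve (3.1) with $w_\vartheta f$ bounded.*

*(a) If the time interval is $(-\infty,t_1)$, then $\|w_\vartheta f\|_\infty\lesssim N_\vartheta(S,S_b)$. This includes stationary solutions.*

*(b) There is $0<\kappa\le\nu_0/16$ such that, on $(0,t_1)$ with datum $f_0$ and for $\kappa'\in\{0,\kappa\}$,*

$$\|e^{\kappa't}w_\vartheta f\|_\infty\lesssim\|w_\vartheta f_0\|_\infty+N_\vartheta(e^{\kappa't}S,e^{\kappa't}S_b).$$

*Proof.* Suppose that (a) fails. Then there are solutions $f_n$ on $(-\infty,0)$ with $\|w_\vartheta f_n\|_\infty=1$, whose fields and sources tend to zero. We may assume that their parameters converge to some $\lambda\in\Pi$.

**Step 1. The limit problem has only the zero solution.** Let $f$ be a bounded solution on $(-\infty,0)$ with $E=0$ and $S=S_b=0$. Iterating (2.1) and (2.3) shows that $f$ decays faster than any power of $|v|$.

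The operator $\sqrt\mu J$ is an orthogonal projection in $L^2(\gamma_+)$, taken with the measure $|n\cdot v|\,dv\,dS_x$. If $\lambda_1<1$, the energy identity therefore gives

$$\tfrac12\tfrac d{dt}\|f\|_2^2+(1-\lambda_1)\|\sqrt\nu f\|_2^2\le0.$$

Since $f$ is bounded as $t\to-\infty$, it vanishes.

Now let $\lambda_1=1$. If $\iota=1$, then $\frac d{dt}M(f)=-|\Omega|M(f)$, so $M(f)=0$. In both cases the continuity equation holds. Consequently $\mathcal E=\|f\|_2^2+\lambda_2\|\nabla\phi_f\|_2^2$ satisfies

$$\dot{\mathcal E}+2\langle\mathcal Lf,f\rangle+\|f-\iota\sqrt\mu Jf\|_{L^2(\gamma_+)}^2=0.$$

As $\mathcal E$ is bounded, the dissipation is integrable in time. By the averaging lemma, a subsequence of the translates $f(\cdot-k)$ converges in $L^2((-1,0)\times\Omega\times\mathbb R^3)$ to a solution

$$f^\infty=(\alpha+b\cdot v+c|v|^2)\sqrt\mu.$$

Its trace on all of $\partial\Omega\times\mathbb R^3$ is $\iota\sqrt\mu Jf^\infty$. After mollification in time, comparing powers of $v$ gives

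$$\nabla c=0,\qquad\partial_ib_j+\partial_jb_i=-2\delta_{ij}\partial_tc,\qquad\nabla(\alpha+\lambda_2\phi_{f^\infty})=-\partial_tb.$$

So $c$ is constant in $x$ and $b$ is affine in $x$. Both vanish on $\partial\Omega$, hence everywhere.

Then $\alpha+\lambda_2\phi_{f^\infty}=k_0(t)$, and

$$\int\big(\alpha^2+\lambda_2|\nabla\phi_{f^\infty}|^2\big)=k_0\int\alpha.$$

The right side vanishes, because $k_0=0$ if $\iota=0$ and $\int\alpha=0$ if $\iota=1$. Thus $f^\infty=0$. Since $\mathcal E$ is nonincreasing, $f=0$.

**Step 2. Convergence in measure.** Put $q_n(t,x)=\sup_vw_\vartheta|\mathcal K_{\lambda^n}f_n|$, so that $q_n\lesssim1$. For any times $t_n\le0$, Step 1 shows that $f_n(\cdot+t_n)$ tends weakly-$*$ to zero. By the averaging lemma, its velocity averages tend to zero in measure on bounded time intervals.

By (2.4), finitely many averages control the contribution of $K$ to $q_n$, up to an arbitrarily small error. The other contributions are controlled by $\rho_{f_n}$. Hence, for all $s_*,\eta>0$,

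$$\sup_{t\le0}\big|\{q_n>\eta\}\cap((t-s_*,t)\times\Omega)\big|\to0.$$

Let $I_n=\int_0^{t_{\mathbf b}}e^{-2\nu_0s}q_n(t-s,X(s))\,ds$, which is uniformly bounded. Lemma 2 gives

$$\sup_{t\le0,\ x\in\bar\Omega}\int_{B_R}I_n\,dv\to0\quad\text{for every }R.\tag{3.2}$$

**Step 3. Uniform convergence.** By (2.1) and (2.2),

$$|f_n|\le e^{-2\nu_0t_{\mathbf b}}\sqrt{\mu(v)}\,\|Jf_n\|_\infty+w_\vartheta^{-1}(I_n+o(1)).\tag{3.3}$$

If $x\in\partial\Omega$, $n\cdot v\ge1$ and $|v|\le2$, then $\varphi(s)\ge s-Cs^2$ for $s\le1$. Hence $t_{\mathbf b}\gtrsim1$ for these velocities.

Applying $J$ to (3.3) and using (3.2), we get $\|Jf_n\|_\infty\le(1-c)\|Jf_n\|_\infty+o(1)$. So $Jf_n\to0$ uniformly. Now (3.3) gives $\sup_{t,x}\int_{B_R}|f_n|\,dv\to0$, and then $\|q_n\|_\infty\to0$ by (2.4). A last use of (3.3) gives $\|w_\vartheta f_n\|_\infty\to0$. This contradiction proves (a).

For (b), let $f^0$ solve $D_Ef^0+\nu f^0=0$ with datum $f_0$ and zero inflow. By (2.2), $w_\vartheta|f^0|\le e^{-2\nu_0t}\|w_\vartheta f_0\|_\infty$. Apply (a) to $e^{\kappa't}(f-f^0)$, extended by zero to $t<0$. The additional source $\kappa'e^{\kappa't}(f-f^0)$ is absorbed if $\kappa$ is small. ∎

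## 4. A priori regularity estimate

In this section $E$ and $a$ are independent of time. For constants $0\le\delta\le L\ll1$ we assume

$$
\begin{gathered}
\|E\|_{W^{1,\infty}(\mathbb R^3)}\le L,\qquad(E(x)-E(y))\cdot(x-y)\ge-\delta|x-y|^2\quad(x,y\in\hat\Omega),\\
|a-\nu|\le L\nu,\qquad|\nabla_{x,v}a|\lesssim\langle v\rangle d^{-1/2}.
\end{gathered}\tag{4.1}
$$

Implicit constants do not depend on $L$ or $\delta$. Put $T=\delta^{-1/2}\in(0,\infty]$.

### 4.1. Estimate for the exit time

Fix $x\in\bar\Omega$. For finite $0<s\le T$, let $\mathcal V_s$ be the set of $v$ such that $X([0,s])\subset\hat\Omega$.

**Lemma 4.** *For $v,v_*\in\mathcal V_s$, the function $W(\sigma)=(X(\sigma;v)-X(\sigma;v_*))/\sigma$ satisfies on $(0,s]$*

$$\tfrac12|v-v_*|\le|W|\le e^{\sqrt Ls}|v-v_*|,\qquad|\dot W|\le e^{\sqrt Ls}|v-v_*|.\tag{4.2}$$

*The upper bounds hold for all $v,v_*$. Moreover,*

$$\big|\mathbf 1_{s<t_{\mathbf b}}\,\varphi(s)^{-1/2}\big|_{\mathbf k}\lesssim s^{-1/2}e^{2\sqrt Ls}.\tag{4.3}$$

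*Proof.* Let $Y=\sigma W$. The upper bounds follow from $|\ddot Y|\le L|Y|$ and $\frac d{d\sigma}(\sigma^2\dot W)=\sigma\ddot Y$.

By (4.1), $\frac{d^2}{d\sigma^2}|Y|\ge-\delta|Y|$ as long as $Y\ne0$. Sturm comparison gives

$$|Y|\ge|v-v_*|\,\frac{\sin(\sqrt\delta\sigma)}{\sqrt\delta}\ge\frac\sigma2|v-v_*|,$$

where the quotient is read as $\sigma$ if $\delta=0$.

By (4.2), $X(s)$ maps a unit velocity cube $Q$ into a ball $B_r$ with $r=2se^{\sqrt Ls}$. Therefore

$$\int_Q\mathbf 1_{s<t_{\mathbf b}}\varphi(s)^{-7/8}dv\le8s^{-3}\int_{B_r\cap\Omega}d^{-7/8}\lesssim s^{-3}r^{3-7/8}.$$

The $L^{7/3}(Q)$ norms of the kernel defining $|\cdot|_{\mathbf k}$ are summable over a lattice of cubes, uniformly in $u$. Hölder's inequality gives (4.3). ∎

The next lemma takes the place of convexity.

**Lemma 5.** *Let $0\le\tau<s\le T$, $R\ge1$, and*

$$\mathcal A=\Big\{v\in\mathcal V_s\cap B_R:\ \Big|\inf_{\tau<\sigma\le s}\frac{\varphi(\sigma)}\sigma\Big|\le\eta\Big\}.$$

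*Then $|\mathbf 1_{\mathcal A}|_{\mathbf k}\le C\big(R\langle s\rangle e^{\sqrt Ls}\big)^C\eta$.*

*Proof.* We may assume $2\eta s\le d_0$, since otherwise the claim follows from $|1|_{\mathbf k}\lesssim1$. Cover $\{|d|\le d_0\}$ by finitely many balls $O$ of a fixed radius $r_0$. We choose them so that, on each doubled ball $2O$, we have $|\nabla d-e|\le1/5$ for some unit vector $e$.

Split $(\tau,s]$ into $O(R\langle s\rangle^2e^{\sqrt Ls})$ intervals $I=(\sigma_0,\sigma_1]$ with

$$|I|\,e^{\sqrt Ls}\le\tfrac1{10},\qquad|I|\,(R+s)\le r_0/2.$$

For $v\in\mathcal A$, the infimum equals the infimum over some $I$. Then $|\varphi|\le d_0$ somewhere in $I$, so $X(I)\subset2O$ for some $O$. It suffices to estimate, for fixed $I$ and $O$, the set

$$\mathcal A'=\{v\in\mathcal V_s\cap B_R:\ X(I)\subset2O,\ |\inf\nolimits_I\varphi/\sigma|\le\eta\}.$$

Use the coordinate $y(v)=(X(\sigma_1;v)-x)/\sigma_1$. Suppose that $v,v_*\in\mathcal A'$ and $y(v)-y(v_*)=\ell e$ with $\ell>0$. By (4.2), $|v-v_*|\le2\ell$ and $|W-\ell e|\le\ell/5$ on $I$. Hence, for $\sigma\in I$,

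$$\frac{\varphi(\sigma;v)-\varphi(\sigma;v_*)}\sigma\ge e\cdot W-\frac{|W|}5\ge\frac\ell2.$$

Taking infima gives $\ell\le4\eta$.

Thus each line parallel to $e$ meets $y(\mathcal A')\subset B_{R+s}$ in a set of length at most $4\eta$. The function $|y|^{-1}$ is locally integrable on the plane $e^\perp$. Using (4.2) again, we obtain for every $u$

$$\int_{\mathcal A'}\frac{dv}{|v-u|}\le8e^{\sqrt Ls}\int_{y(\mathcal A')}\frac{dy}{|y-y(u)|}\lesssim e^{\sqrt Ls}(R+s)\,\eta.\qquad∎$$

We now compare $(X,V)$ with the characteristic $(\tilde X,\tilde V)$ of an admissible field $\tilde E$, issued from $(t,\tilde x,v+\zeta)$ with $\tilde x\in\bar\Omega$. A tilde marks quantities computed along this second curve. Gronwall's inequality for $\frac{\nu_0}8|X-\tilde X|+|V-\tilde V|$ gives

$$\Delta(s):=|X-\tilde X|+|V-\tilde V|\le\eta\,e^{\nu_0s/4},\tag{4.4}$$

where

$$\eta=C\Big(|x-\tilde x|+|\zeta|+\sup_{s\ge0}e^{-\kappa s}\|\tilde E(t-s)-E\|_\infty\Big).$$

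Only the Lipschitz constant of $E$ is used here. We assume $\eta\le1$ and one of the following:

- (i) $d(x)=d(\tilde x)$, in which case we set $\Xi=1$;
- (ii) $x\in\Omega$ and $\eta\le c\,d(x)$ with $c$ small, in which case we set $\Xi=d(x)^{-1/2}$.

Let $s_1=\min(t_{\mathbf b},\tilde t_{\mathbf b})$ and $s_2=\max(t_{\mathbf b},\tilde t_{\mathbf b})$. The function $\mathfrak m(s)=\mathbf 1_{s_1\le s<s_2}$ indicates that exactly one curve has exited by time $s$.

If $\tau<s_1\le s<s_2$, or if $\tau=0$ and $s_1\le s<s_2$, then

$$\Big|\inf_{(\tau,s]}\frac\varphi\sigma\Big|\le\sup_{(\tau,s]}\frac{|\varphi-\tilde\varphi|}\sigma.\tag{4.5}$$

Indeed, of the infima of $\varphi/\sigma$ and $\tilde\varphi/\sigma$, one is nonnegative and the other is nonpositive.

**Lemma 6.** *For finite $0<s\le T$, we have $|\varpi\,\mathfrak m(s)|_{\mathbf k}\lesssim\Xi\,\eta\,s^{-1/2}e^{\nu_0s/2}$.*

*Proof.* We may assume $\bar\eta:=\eta e^{\nu_0s/4}<1$. If $\mathfrak m(s)=1$, one curve stays in $\bar\Omega$ up to time $s$, so $v\in\mathcal V_s$. It suffices to treat $|v|\le R$ with a loss polynomial in $R$, because $\varpi$ absorbs this loss.

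In case (i), $\varphi-\tilde\varphi$ vanishes at $0$ and its derivative is $O((R+s)\bar\eta)$. Apply (4.5) and Lemma 5 with $\tau=0$.

In case (ii), $|\varphi-\tilde\varphi|\le d(x)/10$ on $[0,1]$. Let $\ell=c\sqrt{d(x)}/R$, with $c$ so small that $\ell^2|\ddot\varphi|\le d(x)/10$ on $[0,1]$. If $s_1\le\ell/2$, then $\varphi(s_1)\le d(x)/10$, and

$$\varphi(2s_1)\le2\varphi(s_1)-d(x)+s_1^2\sup_{[0,1]}|\ddot\varphi|<-d(x)/10.$$

Both curves have then exited, so $s_2<2s_1$. Hence $\mathfrak m(s)=1$ forces $s_1>\tau:=\frac12\min(s,\ell)$.

It also forces $s\ge s_1\gtrsim d(x)/R$. Therefore $\tau^{-1}\lesssim R\langle s\rangle^{1/2}(s\,d(x))^{-1/2}$. Apply (4.5) and Lemma 5 with $\bar\eta/\tau$ in place of $\eta$. ∎

To treat flights longer than $T$, suppose that $\delta>0$ and put

$$\mathfrak g(E)=\max\Big\{\max_{|e|=1}\min_{\bar\Omega}e\cdot E-8\delta\operatorname{diam}\Omega,\ \ \min_{\partial\Omega}n\cdot E\Big\}.$$

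The second entry is omitted if $\Omega$ is not convex. Let $\chi=\chi(E)\in[0,1]$ be a continuous function of $\mathfrak g(E)$, equal to $0$ for $\mathfrak g\le\delta^2/2$ and to $1$ for $\mathfrak g\ge3\delta^2/4$. If $\delta=0$, set $\chi=1$.

**Lemma 7.** *Let $\delta>0$ and $\chi>0$. If $t_{\mathbf b}>T$, then*

$$\int_T^{t_{\mathbf b}}e^{-\nu_0s/2}\varphi^{-1/2}ds\lesssim\delta^{-3}.$$

*If $T<s_1<\infty$, then $\min(1,s_2-s_1)\lesssim\delta^{-6}\eta e^{\nu_0s_1/4}$.*

*Proof.* Let $t_{\mathbf b}>T$. If the first entry of $\mathfrak g$ were positive, then $e\cdot(X(0)+X(T)-2X(T/2))>2\operatorname{diam}\Omega$, which is impossible. So $\Omega$ is convex and $n\cdot E\ge\delta^2/2$ on $\partial\Omega$.

The signed distance of a convex set is concave. Hence

$$\ddot\varphi=V\cdot\nabla^2d\,V+E\cdot\nabla d\le-\delta^2/4\quad\text{wherever }|\varphi|\le\delta^2/4.$$

We claim that

$$\varphi+|\dot\varphi|\ge\delta^3\quad\text{on }[T,t_{\mathbf b}].\tag{4.6}$$

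Otherwise, for some such $s$, we would have $\varphi(s-\sigma)\le\delta^3-\delta^2\sigma^2/8$ for $0\le\sigma\le1$. This contradicts $\varphi(s-1)\ge0$.

A curve that stays in $\bar\Omega$ for a unit time has bounded speed. So $|\dot\varphi|+|\ddot\varphi|\lesssim1$ on $[0,t_{\mathbf b}+1]$. Split $[T,t_{\mathbf b}]$ into intervals of length $c\delta^3$, the last one possibly shorter. On each of them, either $\varphi\ge\delta^3/4$ throughout or $|\dot\varphi|\ge\delta^3/4$ throughout. In both cases $\int\varphi^{-1/2}\lesssim1$ there. Summation gives the first estimate.

For the second, let $\bar\eta=\eta e^{\nu_0(s_1+1)/4}$. We may assume $\bar\eta\le c\delta^6$. Then $0\le\varphi(s_1)\le\bar\eta$, and by (4.6) we have $|\dot\varphi|\ge\delta^3/4$ within a distance $c'\delta^3$ of $s_1$. The sign of $\dot\varphi$ is negative, since otherwise $\varphi$ would be negative before $s_1$. Hence both curves exit by the time $s_1+8\bar\eta\delta^{-3}$. ∎

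### 4.2. Comparison of Duhamel formulas

Let $\mathcal X$ be the Banach space of locally Lipschitz pairs $U=(G,B)$, defined on $\Omega\times\mathbb R^3$ and $\partial\Omega\times\mathbb R^3$, with norm $\|U\|=N(U)+N_x(U)$. Here

$$N(U)=N_\theta(U)+\|\sqrt d\,\nabla_vG\|_\infty+\|w\nabla_vB\|_\infty,\qquad N_x(U)=\|\sqrt d\,\nabla_xG\|_\infty+\|w\nabla_xB\|_\infty.$$

For an interval $I$, let $H_I$ be the part of (2.1) with flight time in $I$. That is, the boundary term is multiplied by $\mathbf 1_{t_{\mathbf b}\in I}$ and the integral is restricted to $I$. Put

$$\mathcal D^\chi U=H_{[0,T]}+\chi H_{(T,\infty]}.$$

By (2.2), along the characteristics of any admissible field,

$$w|\mathcal D^\chi U|\lesssim N_\theta(U),\qquad w|\mathcal D^1U-\mathcal D^\chi U|\lesssim(1-\chi)e^{-2\nu_0T}N_\theta(U).\tag{4.7}$$

The quantities $\tilde H_I$ and $\tilde{\mathcal D}^\chi U$ are computed along $(\tilde X,\tilde V)$, with the same $a,U,T,\chi$.

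We use two kinds of intervals, with endpoints $\tau<\tau'$. The first kind is $(\tau,\tau']\subset(0,T]$ of length at most $1$, closed at the left if $\tau=0$. The second is $(T,\infty]$, used only when $\delta>0$ and $\chi>0$. Let $\partial'I$ be the set of positive finite endpoints of $I$.

**Lemma 8.** *We have $|H_I-\tilde H_I|\lesssim N_x(U)\mathcal P_I+N(U)\mathcal Q_I$, where*

$$\mathcal P_I=\int_{I\cap[0,s_1)}e^{-\nu_0s}\frac{|X-\tilde X|}{\sqrt\varphi}\,ds+\varpi\,\mathbf 1_{t_{\mathbf b},\tilde t_{\mathbf b}\in I}\Big(e^{-\nu_0s_1}|X-\tilde X|(s_1)+\int_Ie^{-\nu_0s}\mathfrak m\,ds\Big),$$

$$\mathcal Q_I=\eta e^{-\nu_0\tau/4}\Big(1+\int_0^{\min(t_{\mathbf b},\tau')}\frac{e^{-\nu_0s/2}}{\sqrt\varphi}\,ds\Big)+\varpi\int_Ie^{-\nu_0s}\mathfrak m\,ds+\varpi e^{-\nu_0\tau}\sum_{s\in\partial'I}\mathfrak m(s).$$

*Terms evaluated at $s_1=\infty$ are zero. Moreover $\mathcal P_I\lesssim\mathcal Q_I$, and*

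$$|\mathcal Q_I|_{\mathbf k}\lesssim\Xi\,\eta\,e^{-\nu_0\tau/8}\Big(1+\sum_{s\in\partial'I}s^{-1/2}\Big).\tag{4.8}$$

*Proof.* We use the elementary inequality

$$|e^{-A}g-e^{-\tilde A}\tilde g|\le e^{-\max(A,\tilde A)}|g-\tilde g|+|A-\tilde A|\,(e^{-A}|g|+e^{-\tilde A}|\tilde g|).\tag{4.9}$$

By (2.2), each damped source is $O(N\varpi e^{-\nu_0s})$. This remains true after multiplication by fixed powers of $\langle v\rangle$ and $\langle s\rangle$.

*Interior term.* For $s<s_1$, Lemma 1 gives

$$|G-\tilde G|\lesssim\frac{N_x|X-\tilde X|+N\Delta}{\sqrt\varphi},\qquad|A-\tilde A|\lesssim\langle v\rangle\langle s\rangle\int_0^s\frac{\Delta}{\sqrt\varphi}\,d\sigma.$$

Together with (4.9) and (4.4), these produce the first terms of $\mathcal P_I$ and $\mathcal Q_I$. The times $s_1\le s<s_2$ produce the second term of $\mathcal Q_I$.

*Boundary term.* If exactly one exit time lies in $I$, then $\mathfrak m=1$ at a point of $\partial'I$. This gives the last term of $\mathcal Q_I$.

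Suppose that both lie in $I$. If $s_2-s_1\ge1$, each boundary term is bounded by $CN\varpi\int_Ie^{-\nu_0s}\mathfrak m\,ds$. If $s_2-s_1<1$, compare the two curves at time $s_1$. The remaining flight changes the position, the velocity and the exponent by $O(\langle v\rangle\langle s_1\rangle(s_2-s_1))$. In addition,

$$e^{-\nu_0s_1}(s_2-s_1)\lesssim\int_Ie^{-\nu_0s}\mathfrak m\,ds.$$

The Lipschitz bounds on $B$ and (4.9) now give the claimed estimate. The inequality $\mathcal P_I\lesssim\mathcal Q_I$ follows from (4.4).

*Proof of (4.8).* For $I\subset[0,T]$, use (4.3) and Lemma 6. For $I=(T,\infty]$, Lemma 7 gives

$$\int_Ie^{-\nu_0s}\mathfrak m\,ds\lesssim e^{-\nu_0T}\mathfrak m(T)+\delta^{-6}\eta e^{-\nu_0T/2}.$$

With the first part of Lemma 7 we obtain $|\mathcal Q_I|_{\mathbf k}\lesssim\Xi\eta\,\delta^{-6}e^{-\nu_0T/4}$. This suffices because $\delta^{-6}=T^{12}$. ∎

**Proposition 6.** *In cases (i) and (ii),*

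$$|\mathcal D^\chi U-\tilde{\mathcal D}^\chi U|_{\mathbf k}\lesssim\Xi\,\eta\,\|U\|.$$

*In particular $[\![\mathcal D^\chi U]\!]\lesssim\|U\|$.*

*Proof.* Split $[0,T]$ at the integers and sum the bounds of Lemma 8. For the last claim, take $\tilde E=E$ in case (ii) and divide the displacement into small steps. ∎

### 4.3. Regularity for the linear problem

Assume also that $\|\phi_E\|+\|f_b\|_{\rm Lip}\le L$. For $\lambda\in\Pi$ define

$$\mathcal T_\lambda U=\big(e^{-\phi_E}\mathcal K_\lambda g,\ \ \iota\lambda_1(\sqrt\mu+f_b)Jg\big),\qquad g=\mathcal D^\chi U.$$

**Proposition 7.** *If $L$ is small enough, then $\mathbf I-\mathcal T_{(1,1)}$ is invertible on $\mathcal X$. The norm of its inverse is bounded in terms of $\Omega$ and $\theta$.*

*Proof.* **Step 1. Gain in the spatial derivative.** By (2.3), (2.5) and (4.7),

$$N(\mathcal T_\lambda U)\lesssim N_\theta(U).\tag{4.10}$$

We claim that

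$$N_x(\mathcal T_\lambda U)\le\tfrac12N_x(U)+CN(U).\tag{4.11}$$

Both $Kg$ and $Jg$ have the form $\int j(x,v)g(x,v)\,dv$. For $Kg$, take $j=\mathbf k(u,v)$ with $u$ fixed, and $x,\tilde x\in\Omega$. This is case (ii). For $Jg$, take $j=\sqrt{2\pi\mu}\,(n(x)\cdot v)_+$ and $x,\tilde x\in\partial\Omega$. This is case (i). In both cases $\int|j\psi|\,dv\lesssim|\psi|_{\mathbf k}$.

Fix $0<\beta<1$ and let $L$ be small in terms of $\beta$, so that $T>1/\beta$. Let $r=|x-\tilde x|$ be sufficiently small. Partition the flight times into three groups:

- the first interval $[0,\beta]$;
- middle intervals of length at most $\beta^3$, covering $(\beta,1/\beta]$;
- late intervals, obtained by splitting $(1/\beta,T]$ at the integers and adding $(T,\infty]$ when it is present.

In $\int j(\tilde x,v)H_I(\tilde x,v)\,dv$, substitute $v+\zeta_I$ for $v$. We take $\zeta_I=(\tilde x-x)/\tau$ on a middle interval $(\tau,\tau']$, and $\zeta_I=0$ otherwise.

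By (2.5), or by the Lipschitz bound on the boundary kernel, the changes in $j$ cost at most $C_\beta rN(U)$. By (4.8), the terms $\mathcal Q_I$ cost at most $C_\beta\Xi rN(U)$. It remains to estimate $\sum_I\int|j|\mathcal P_I\,dv$.

*First interval.* In case (ii), $t_{\mathbf b}\le\beta$ implies $d(x)\lesssim\beta\langle v\rangle$. In case (i), it implies $(n\cdot v)_+\lesssim\beta\langle v\rangle^2$. Hence $\int|j|\varpi\mathbf 1_{t_{\mathbf b}\le\beta}\,dv\lesssim\Xi\sqrt\beta$ in both cases. With (4.3) and Lemma 6, this interval contributes $O(\Xi r\sqrt\beta)$.

*Middle intervals.* For $s\in I$,

$$\tilde X(s)-X(s)=(\tilde x-x)(1-s/\tau)+O(C_\beta Lr).$$

So $|X-\tilde X|\le2\beta^2r$ on $I$. By (4.3), the terms of $\mathcal P_I$ that contain $|X-\tilde X|$ contribute $O(\beta^2r)$ in total. Here we use that $t_{\mathbf b}(x,v)$ belongs to only one interval.

In the remaining term we have $\tau<s_1\le s<s_2$. By (4.5), $|\inf_{(\tau,s]}\varphi/\sigma|\le2\beta r$. Also $v\in\mathcal V_s$, because $r$ is small. Lemma 5 and integration in $s$ give a total of $O(\beta r)$.

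*Late intervals.* By (4.8), they contribute $O(\Xi re^{-\nu_0/(8\beta)})$.

Dividing by $r$, we obtain

$$\|\sqrt d\,\nabla_xKg\|_\infty+\|\nabla_xJg\|_\infty\le C\sqrt\beta\,N_x(U)+C_\beta N(U).$$

By interpolation, Lemma 3 and Proposition 6,

$$\|\nabla^2\phi_g\|_\infty\le\beta\|\phi_g\|_{C^{2,1/2}}+C_\beta\|\phi_g\|_\infty\le C\beta\|U\|+C_\beta N(U).$$

Choosing $\beta$ small proves (4.11).

**Step 2. Invertibility.** Let $U=\mathcal T_\lambda U+U_0$ and $\bar g=\mathcal D^1U$. By (4.1) and (4.7), $\bar g$ solves (3.1) with

$$N_\theta(S,S_b)\lesssim N_\theta(U_0)+(L+e^{-2\nu_0T})N_\theta(U).$$

Proposition 5 bounds $w\bar g$ by the right side, and (4.7) does the same for $wg$. Since $T\ge L^{-1/2}$, we conclude that $N_\theta(U)\lesssim N_\theta(U_0)$.

Now (4.10) and (4.11) give $\|U\|\lesssim\|U_0\|$, uniformly in $\lambda\in\Pi$. As $\mathcal T_{(0,0)}=0$, the method of continuity completes the proof. ∎

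## 5. Construction of steady solutions

### 5.1. Proof of Theorem 1

**Step 1. A prescribed field.** Let $E$ be admissible and independent of time. For $\lambda=(0,0)$, the stationary problem (3.1) is solved by (2.1). By Proposition 5 and the method of continuity, it is uniquely solvable for $\lambda=(1,1)$.

Problem (1.3), with $E[h]$ replaced by $E$, is (3.1) with

$$
\begin{aligned}
S&=\tfrac12(E\cdot v)h+(e^{-\phi_E}-1)(\mathcal K-\nu)h+\Gamma_+(h,h)-\nu[h]h+e^{-\phi_E}M_0\sqrt\mu,\\
S_b&=f_b\,(e^{-\phi_E}+\iota Jh).
\end{aligned}
$$

On a small ball of $\{wh\in L^\infty\}$, these sources have a small Lipschitz constant in $N_\theta$. The contraction principle gives a solution $h^E$, unique in that ball, with $\|wh^E\|_\infty\le C\varepsilon_0$. The constant $C$ does not depend on $E$.

**Step 2. The self-consistent field.** Consider the closed convex set $\{\|\rho\|_\infty\le C'\varepsilon_0\}\subset L^2(\Omega)$. To each $\rho$ associate its total field $E$, and then the density of $h^E$. For $C'$ large this maps the set into itself. The image is relatively compact by the averaging lemma.

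To prove continuity, let $\rho_n\to\rho$. Then $E_n\to E$ in $L^2$. A subsequence of $h^{E_n}$ converges weakly-$*$, together with its traces, and its velocity averages converge strongly.

Tested in $v$, the quadratic terms have the form $\iint h^{E_n}(u)h^{E_n}(v)\Psi(u,v)\,du\,dv$. They converge, as one sees by approximating $\Psi$ with sums of products. So the limit solves the problem with field $E$, and therefore equals $h^E$. Schauder's theorem now gives a solution of (1.3).

**Step 3. Positivity.** Let $h$ be any small solution and put $p=F/\sqrt\mu$. Then $p\ge0$ on $\gamma_-$, and

$$D_{E[h]}p+a[h]p=\Gamma_+(p,p)\ge-2\Gamma_+(2\sqrt\mu+|h|,\ p_-).$$

The negative part $p_-$ is supported where $e^{-\phi_E}\sqrt\mu\le\delta_1/w$. Since $\theta<1/4$, this set lies in $\{|v|\ge R\}$, where $R\to\infty$ as $\delta_1\to0$. By (2.1), (2.2) and (2.4), $\|wp_-\|_\infty\le\frac12\|wp_-\|_\infty$ for small $\delta_1$. Thus $F\ge0$. ∎

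### 5.2. A regular approximate solution

**Proposition 8.** *Under the smallness assumptions of Theorem 2, and for a suitable $C_*$, there is a function $h_*$ on $\bar\Omega\times\mathbb R^3$ with the following properties. The coefficients $E=E[h_*]$ and $a=a[h_*]$ satisfy (4.1). With $\chi=\chi(E)$,*

$$h_*=\mathcal D^\chi U_*,\qquad U_*=(G[h_*],B[h_*]),\qquad\|wh_*\|_\infty+[\![h_*]\!]+\|U_*\|\lesssim\varepsilon.$$

*Proof.* Let $\mathcal C=\{h:\|wh\|_\infty+[\![h]\!]\le C_1\varepsilon\}$. This set is convex. It is compact in $L^1(\Omega\times\mathbb R^3)$ by the Arzelà–Ascoli and Kolmogorov–Riesz theorems.

For $h\in\mathcal C$, Lemma 3 bounds the Lipschitz constant of the extension of $\nabla\phi_h$ by $C_*\varepsilon$, where $C_*=CC_1$. This defines $C_*$, and hence $\delta$. If $\delta_0$ is small, then $E[h]$ and $a[h]$ satisfy (4.1). With these coefficients and $\chi=\chi(E[h])$, put

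$$U_0=\big(\Gamma_+(h,h)+e^{-\phi_E}M_0\sqrt\mu,\ e^{-\phi_E}f_b\big),\qquad U=(\mathbf I-\mathcal T_{(1,1)})^{-1}U_0,\qquad\mathcal N(h)=\mathcal D^\chi U.$$

Lemma 3 and Propositions 6 and 7 give

$$\|w\mathcal N(h)\|_\infty+[\![\mathcal N(h)]\!]+\|U\|\le C_2(\varepsilon+C_1^2\varepsilon^2),$$

with $C_2$ independent of $C_1$. Taking $C_1=2C_2$ and then $\delta_0$ small, we get $\mathcal N(\mathcal C)\subset\mathcal C$.

To prove continuity, let $h_n\to h$ in $\mathcal C$. By the equicontinuity in Lemma 3, $E_n\to E$ uniformly, $\chi_n\to\chi$, and $a_n$ and $U_{0,n}$ converge locally uniformly. A subsequence of $U_n$ converges locally uniformly to some $U\in\mathcal X$.

By Proposition 6, replacing the characteristics of $E_n$ by those of $E$ changes $\mathcal N(h_n)(x,\cdot)$ by $O(\|E_n-E\|_\infty)$ in $|\cdot|_{\mathbf k}$. Dominated convergence then gives $\mathcal N(h_n)(x,\cdot)\to\mathcal D^\chi U(x,\cdot)$ in $L^1_v$, for every $x\in\bar\Omega$.

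It follows that $U=\mathcal T_{(1,1)}U+U_0$, so the limit is $\mathcal N(h)$. Schauder's theorem provides the fixed point $h_*$. ∎

## 6. Uniqueness of steady solution

Let $h_*,U_*,E,a,\chi$ be as in Proposition 8, and put $\mathsf e=(1-\chi)\,\varepsilon\,e^{-2\nu_0T}$.

**Proposition 9.** *Every small solution $f$ of (1.3) on $(0,\infty)$, with datum $f_0$, satisfies*

$$\sup_x|f(t)-h_*|_{\mathbf k}\lesssim e^{-\kappa t}\|f_0-h_*\|_\infty+\mathsf e\qquad\text{for a.e. }t>0.$$

*Proof.* Let $\tilde E=E[f(t)]$ for $t>0$ and $\tilde E=E$ for $t\le0$. Let $\tilde h=\tilde{\mathcal D}^1U_*$, with $\tilde x=x$ and $\zeta=0$. Thus $\tilde h$ carries the sources of $h_*$ along the characteristics of $f$:

$$D_{\tilde E}\tilde h+a\tilde h=G[h_*],\qquad\tilde h|_{\gamma_-}=B[h_*].$$

Write $f-h_*=g+r$, where $g=f-\tilde h$ and $r=\tilde h-h_*$. Define the finite quantity

$$Y(t_1)=\sup_{0<t<t_1}e^{\kappa t}\Big(\|g(t)\|_\infty+\sup_{x\in\bar\Omega}|r(t,x)|_{\mathbf k}\Big).$$

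Lemma 3 gives $\|\tilde E(t)-E\|_\infty\lesssim\sup_x|f(t)-h_*|_{\mathbf k}$. So the number $\eta$ in (4.4) is small, and it is $O(e^{-\kappa t}Y(t_1))$ for $t<t_1$. Proposition 6 in case (i) and (4.7) yield

$$\sup_{x\in\bar\Omega}|r(t,x)|_{\mathbf k}\lesssim\varepsilon e^{-\kappa t}Y(t_1)+\mathsf e.\tag{6.1}$$

The equation for $g$ contains no derivative of $f$ or $h_*$ in its source:

$$
\begin{aligned}
D_{\tilde E}g+ag&=e^{-\phi_E}\mathcal K(g+r)+\Gamma_+(f+h_*,\,g+r)-(a[f]-a)f,\\
g|_{\gamma_-}&=\iota(\sqrt\mu+f_b)J(g+r).
\end{aligned}
$$

The function $r$ enters only through velocity integrals. By Lemma 3, this is (3.1) with $\lambda=(1,1)$ and, at each time,

$$N_0(S,S_b)\lesssim\delta_1\|g\|_\infty+\sup_{x\in\bar\Omega}|r|_{\mathbf k}.$$

By (4.7), $\|g(0)\|_\infty\lesssim\|f_0-h_*\|_\infty+\mathsf e$. Proposition 5(b) with $\vartheta=0$ and (6.1) now give

$$Y(t_1)\lesssim\|f_0-h_*\|_\infty+\mathsf e\,e^{\kappa t_1}+(\delta_1+\varepsilon)Y(t_1).\tag{6.2}$$

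Absorb the last term and take $t_1=\lfloor t\rfloor+1$. ∎

**Proof of Theorem 2.** Apply Proposition 9 to a small stationary solution $h$ and let $t\to\infty$. We obtain

$$\sup_x|h-h_*|_{\mathbf k}\lesssim(1-\chi)\,\varepsilon\,e^{-2\nu_0/\sqrt\delta}.\tag{6.3}$$

This proves (1.4).

Under (A), $\chi=1$ by definition. Under (B) or (C) with $\delta>0$, we have $\mathfrak g(E[h])\ge\delta^2$. By (6.3),

$$\|E[h]-E[h_*]\|_\infty\le Ce^{-2\nu_0/\sqrt\delta}\le\delta^2/4.$$

Since $\mathfrak g$ is $1$-Lipschitz in the supremum norm, again $\chi=1$.

In each case (6.3) shows that every small stationary solution equals $h_*$. The regularity follows from Proposition 8 and Lemma 3. ∎

**Proof of Corollary 3.** Let $h$ be given by Theorem 1, so that $\|\nabla\phi_h\|_\infty\lesssim\varepsilon$. Case (a) gives (A). In case (b), $\delta=C_*\varepsilon$, and (B) follows. In case (c), $\delta^2\lesssim\|\phi_E\|^2+\varepsilon$, and (C) follows.

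For (d), let $\psi$ solve $-\Delta\psi+\psi=1$ with $\psi|_{\partial\Omega}=0$. Then $0<\psi<1$ in $\Omega$, and $-\partial_n\psi\gtrsim1$ by Hopf's lemma. Put $h_1=\alpha(1-\psi)\sqrt\mu$, where for $\iota=1$ we choose $\alpha$ so that $M(h_1)=M_0$. In both cases $\alpha\simeq\varepsilon$, and

$$\phi_{h_1}=\alpha\psi,\qquad v\cdot\nabla_xh_1+\nu h_1=\mathcal Kh_1+M_0\sqrt\mu,\qquad h_1|_{\partial\Omega}=\alpha\sqrt\mu.$$

Thus $h-h_1$ solves (3.1) with $N_\theta(S,S_b)\lesssim\alpha/C+\alpha^2$. By Proposition 5, $\nabla(\phi_h-\alpha\psi)$ obeys the same bound. For $C$ large and $\delta_0$ small we get $-\partial_n\phi_h\ge c\alpha\ge(C_*\varepsilon)^2$, which is (C). ∎

## 7. Dynamical problem

**Proof of Theorem 4.**

**Step 1. Existence and positivity.** We repeat Section 5.1 on $(0,\infty)$, using Proposition 5(b) with $\kappa'=0$. For a prescribed time-dependent field, the contraction principle gives a solution with $\|wf\|_\infty\lesssim\varepsilon_0+\|wf_0\|_\infty$.

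Schauder's theorem is then applied to a ball of $L^\infty((0,\infty)\times\Omega)$, with the topology of $L^2(e^{-t}dt\,dx)$. Compactness and continuity follow from the averaging lemma as before. The positivity argument is unchanged, because the initial datum is nonnegative.

**Step 2. Proof of (1.5).** Under (A), (B) or (C), we have $h=h_*$ and $\mathsf e=0$, so Proposition 9 gives the first bound. In general, combine Proposition 9 with (6.3).

**Step 3. Proof of (1.6).** In this step constants may depend on $c_1$. We use the decomposition $f-h=g+r$ of Proposition 9. By (6.2), both $\|g(t)\|_\infty$ and $\eta$ are $O(e^{-\kappa t}\|f_0-h\|_\infty)$. It remains to prove $|r|\lesssim\sqrt\eta$ pointwise, for $x\in\Omega$.

By convexity, $\ddot\varphi\le-c_1/2$ in a fixed layer around $\partial\Omega$. Suppose that $s_1<\infty$ and that $\bar\eta=\eta e^{\nu_0(s_1+1)/4}$ is small. The two curves start at the same point, so

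$$0\le\varphi(s_1)\le\bar\eta\min(1,s_1).$$

If $\dot\varphi(s_1)>0$, then $\varphi$ is increasing and concave on $[0,s_1]$, so $\dot\varphi(s_1)\le\varphi(s_1)/s_1\le\bar\eta$. In either case, $\varphi(s_1+\sigma)\le2\bar\eta-c_1\sigma^2/4$ for $0\le\sigma\le1$, as long as $\varphi\ge-\bar\eta$. Therefore

$$\min(1,s_2-s_1)\lesssim\sqrt{\bar\eta}.$$

This bound is trivial when $\bar\eta$ is not small. It gives $\int_0^\infty e^{-\nu_0s}\mathfrak m\,ds\lesssim\sqrt\eta$.

Moving inward as in Lemma 1 shows that $G[h_*]$ and $a$ are $\frac12$-Hölder in $(x,v)$. Along the two curves we thus have

$$|G-\tilde G|\lesssim\sqrt\Delta,\qquad|a-\tilde a|\lesssim\langle v\rangle\langle s\rangle\sqrt\Delta.$$

Repeat the pointwise part of the proof of Lemma 8 on $I=[0,\infty]$, with $\sqrt\Delta$ in place of $\Delta/\sqrt\varphi$. There are no endpoint terms, and we obtain

$$|r|\lesssim\eta+\int_0^\infty e^{-\nu_0s}\big(\sqrt\Delta+\mathfrak m\big)\,ds\lesssim\sqrt\eta.$$

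This proves (1.6). ∎

## References

1. Y. Cao, *Regularity of Boltzmann equation with external fields in convex domains of diffuse reflection*, SIAM J. Math. Anal. 51 (2019).
2. Y. Cao, C. Kim and D. Lee, *Global strong solutions of the Vlasov–Poisson–Boltzmann system in bounded domains*, Arch. Ration. Mech. Anal. 233 (2019).
3. H. Chen and J. Jin, *Stationary Vlasov–Poisson–Boltzmann system in a convex domain*, arXiv:2606.04960.
4. H. Chen and C. Kim, *Regularity of stationary Boltzmann equation in convex domains*, Arch. Ration. Mech. Anal. 244 (2022).
5. G. Crippa and C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008).
6. Yu. Davydov, M. Lifshits and N. Smorodina, *Local Properties of Distributions of Stochastic Functionals*, AMS, 1998.
7. R. DiPerna and P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989).
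8. R. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
9. R. Esposito, Y. Guo, C. Kim and R. Marra, *Non-isothermal boundary in the Boltzmann theory and Fourier law*, Comm. Math. Phys. 323 (2013).
10. R. Esposito, Y. Guo, C. Kim and R. Marra, *Stationary solutions to the Boltzmann equation in the hydrodynamic limit*, Ann. PDE 4 (2018).
11. R. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.
12. Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010).
13. Y. Guo, C. Kim, D. Tonon and A. Trescases, *Regularity of the Boltzmann equation in convex domains*, Invent. Math. 207 (2017).
14. Y. Guo, C. Kim, D. Tonon and A. Trescases, *BV-regularity of the Boltzmann equation in non-convex domains*, Arch. Ration. Mech. Anal. 220 (2016).
15. C. Kim, *Formation and propagation of discontinuity for Boltzmann equation in non-convex domains*, Comm. Math. Phys. 308 (2011).
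16. G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).
17. R. Medina, *The Boltzmann equation with non-isothermal Maxwell boundary conditions*, arXiv:2604.13572.
18. S. Mischler, *On the trace problem for solutions of the Vlasov equation*, Comm. Partial Differential Equations 25 (2000).
19. S. Takata and S. Taguchi, *Gradient divergence of fluid-dynamic quantities in rarefied gases on smooth boundaries*, J. Stat. Phys. 168 (2017).
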